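# Monotonicity of Steinberg quotients down to half the Coxeter number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobaje proved that the orbit multiplicities in the Steinberg quotient of a tilting module are positive and monotone in the strong linkage order. He conjectured the same for projective indecomposable $G_1T$-modules, where monotonicity was known for $p\ge 2h-4$. We prove positivity for all $p$ and monotonicity for $p\ge h/2$, or $p\ge h/2-1$ in simply laced types. This range contains cases where Donkin's tilting module conjecture is false. In essentially the same range, monotonicity holds for every $G_1$-projective $G$-module with weights bounded by $2(p-1)\rho$, with no good filtration hypothesis. For that statement the range is optimal in types $A$ and $B$ when $p$ is odd.

## 1. Introduction

Let $G$ be a simple, simply connected group over an algebraically closed field $k$ of characteristic $p>0$. Let $\Phi$ be its root system, $W$ its Weyl group and $h$ its Coxeter number. Modules are finite-dimensional, and unexplained notation follows [J].

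Write $X\supset X^+\supset X_1$ for the weights, the dominant weights and the restricted weights. We write $\xi\le_{\mathbb Q}\xi'$ if $\xi'-\xi$ is a nonnegative rational combination of simple roots. Put
$$\|\xi\|=\max_{\alpha\in\Phi}\langle\xi,\alpha^\vee\rangle .$$
For dominant $\xi$ this is $\langle\xi,\alpha_0^\vee\rangle$, where $\alpha_0$ is the highest short root. So $\|\rho\|=h-1$, and on $X^+$ the function $\|\cdot\|$ is additive and increasing for $\le_{\mathbb Q}$.

For $\eta=\sum\eta_\xi e^\xi\in\mathbb Z[X]$, let $\eta^F=\sum\eta_\xi e^{p\xi}$. Let $S=\chi((p-1)\rho)$ be the Steinberg character. The map $\lambda\mapsto\lambda^\dagger=(p-1)\rho+w_0\lambda$ is an involution of $X_1$. The *Steinberg quotients* of $\lambda\in X_1$ are
$$t(\lambda)=\operatorname{ch}T((p-1)\rho+\lambda)/S,\qquad q(\lambda)=\operatorname{ch}\widehat Q_1(\lambda^\dagger)/S .$$
The analogue of $t(\lambda)$ for the quantum group at a $p$-th root of unity is denoted $t_\zeta(\lambda)$. By reciprocity [J, II.11.4], the coefficients of $q(\lambda)$ are the decomposition numbers of baby Verma modules:
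$$q(\lambda)_\xi=[\widehat Z_1((p-1)\rho+\xi):\widehat L_1(\lambda^\dagger)].\tag{1}$$

Let $s_{\alpha,np}\xi=s_\alpha\xi+np\alpha$. Call $\eta\in\mathbb Z[X]^W$ **monotone** if
$$\eta_\xi\ge\eta_{s_{\alpha,np}\xi}\qquad\text{whenever }\alpha\in\Phi,\ n\ge1,\ \langle\xi,\alpha^\vee\rangle<np .$$
Write $\mu\preceq\mu'$ for $\mu-\rho\uparrow\mu'-\rho$. By Lemma 2.1, a monotone character satisfies
$$\eta_\mu\ge\eta_{\mu'}\qquad\text{for all dominant }\mu\preceq\mu'.\tag{2}$$

### Previous results

Building on Ye [Y] and Doty–Sullivan [DS], who assumed $p\ge2h-2$, Sobaje [S1, Theorem 1.3.1] proved two statements for all $p$. First, for dominant $\mu$, one has $t(\lambda)_\mu>0$ exactly when $\mu\preceq\lambda$. Second, $t(\lambda)$ satisfies (2).

The main theorem of [S2], Theorem 3.3.1(2), proves (2) for every $\eta$ such that all products $\chi((p-1)\rho+p\gamma)\eta$, $\gamma\in X^+$, are nonnegative combinations of Weyl characters. This covers $t(\lambda)$ and $t_\zeta(\lambda)$. A geometric approach to Steinberg quotients has since been given in [AS].

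Sobaje conjectured the same inequalities for $q(\lambda)$ [S1, Conjecture 1.3.2]. The hypothesis of [S2] is not known for $q(\lambda)$. To my knowledge, the best general results are these.

* Positivity holds for $p>2$, with $p>3$ in type $G_2$ [S2, Corollary 4.3.4].
* The inequalities (2) hold whenever Donkin's tilting module conjecture $q(\lambda)=t(\lambda)$ does. Bendel, Nakano, Pillen and Sobaje proved that conjecture for $p\ge2h-4$ [B1]. It also holds in types $A_1,A_2,A_3,B_2$, for $G_2$ with $p\ne2$, and for $A_4$ with $p=2$. Their 2026 survey [B2] records $2h-4$ as the current bound and conjectures that $p\ge h$ suffices.

### New results

**Theorem A.** *Let $\lambda\in X_1$.*

1. *For every $p$ and every dominant $\mu$, we have $q(\lambda)_\mu>0$ if and only if $\mu\preceq\lambda$.*
2. *The character $q(\lambda)$ is monotone in each of the following cases:*
   * *$p\ge h/2$;*
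   * *$\Phi$ is simply laced and $p\ge h/2-1$;*
   * *$h\le6$;*
   * *$\|\lambda\|<p^2$.*

The lower bound on $p$ for Sobaje's conjecture therefore changes as follows.

| | $A_n$ | $B_n,C_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ |
|---|---|---|---|---|---|---|---|
| previously | $2n-2$ | $4n-4$ | $4n-8$ | 23 | 37 | 59 | 23 |
| here | $(n-1)/2$ | $n$ | $n-2$ | 5 | 11 | 17 | 7 |

Theorem A covers $(\Phi,p)=(B_3,2),(C_3,3),(D_4,2),(G_2,2)$, where the tilting module conjecture is false [B2, §3.2].

Monotonicity is in fact not special to indecomposable modules. Consider the condition

$$\textbf{(H)}\qquad h\le2p+2\ \text{ in types }A,D,E;\qquad h\le2p\ \text{ in types }B,C,F;\qquad p\ge5\ \text{ in type }G_2 .$$

**Theorem B.** *Assume (H). Let $P$ be a $G$-module that is projective over $G_1$ and has all weights $\le_{\mathbb Q}2(p-1)\rho$. Then $\operatorname{ch}P/S$ is monotone. In particular, $\operatorname{ch}L(\lambda)$ is monotone for every $\lambda\in X_1$.*

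*If $p$ is odd, $\Phi$ has type $A$ or $B$, and (H) fails, then $\operatorname{ch}P/S$ violates (2) for some such $P$.*

These characters need not satisfy the hypothesis of [S2]. For $G=SL_p$ with $p\ge5$, Theorem B applies to $\mathrm{St}\otimes L(\alpha_0)^{(1)}$, whose character is $\chi((p-1)\rho+p\alpha_0)-\chi((p-1)\rho)$.

We also sharpen Sobaje's inequalities for $t(\lambda)$ itself.

**Corollary C.** *Assume (H) and let $\lambda\in X_1$. Then $t(\lambda)-q(\lambda)$ is monotone. If $p$ is odd, so is $q(\lambda)-t_\zeta(\lambda)$, and for dominant $\mu\preceq\mu'$,*
$$t(\lambda)_\mu-t(\lambda)_{\mu'}\ \ge\ q(\lambda)_\mu-q(\lambda)_{\mu'}\ \ge\ t_\zeta(\lambda)_\mu-t_\zeta(\lambda)_{\mu'}\ \ge\ 0 .$$

The main new ingredient concerns simple modules. Call $\nu$ **admissible** if $\nu\in X_1$ and
$$\|\nu\|\le\begin{cases}2p-2&\text{in types }A,D,E,\\ 2p-3&\text{in types }B,C,F,\\ p-1&\text{in type }G_2.\end{cases}$$
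Every dominant $\nu$ with $\|\nu\|\le p-1$ is admissible.

**Theorem D.** *If $\nu$ is admissible, then the restriction of $L(\nu)$ to every root $SL_2$ is a tilting module. Consequently $\dim L(\nu)_\xi\ge\dim L(\nu)_{\xi+\alpha}$ whenever $\alpha\in\Phi$ and $\langle\xi,\alpha^\vee\rangle\ge0$.*

For admissible weights, this refines the Premet–Suprunenko theorem on the weights of restricted simple modules [P]. For other results on restrictions to root $SL_2$'s, see [O].

To prove Theorems A and B, we write the character in question as a sum of products $u\cdot\operatorname{ch}L(\nu)^F$ with $u$ monotone. The bound on $h$ forces $\nu$ to be admissible, and Theorem D then makes each product monotone. The monotonicity conjecture for $q(\lambda)$ is not settled here outside the cases of Theorem A.

## 2. Monotone and unimodal characters

We have $s_{-\alpha,np}\xi=s_\alpha(\xi+np\alpha)$, and every root is conjugate to the negative of a simple root. Hence $\eta\in\mathbb Z[X]^W$ is monotone if and only if
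$$\eta_\xi\ge\eta_{\xi+np\alpha}\qquad\text{for }\alpha\text{ simple},\ n\ge1,\ \langle\xi,\alpha^\vee\rangle>-np.\tag{3}$$

**Lemma 2.1.** *A monotone character has nonnegative coefficients and satisfies (2).*

*Proof.* For nonnegativity, take $n$ large in (3).

If $\mu\preceq\mu'$ are dominant, they are joined by a chain of dominant weights whose steps have the form $\xi<s_{\alpha,np}\xi$ with $\alpha>0$. This is Andersen's result recalled in [S1, Proposition 2.3.1]. At each step $0\le\langle\xi,\alpha^\vee\rangle<np$. So $n\ge1$ and the definition applies. ∎

Call $\psi\in\mathbb Z[X]^W$ **unimodal** if $\psi_\xi\ge\psi_{\xi+\alpha}$ whenever $\alpha\in\Phi$ and $\langle\xi,\alpha^\vee\rangle\ge0$.

**Lemma 2.2.** *If $\eta$ is monotone and $\psi$ is unimodal, then $\eta\psi^F$ is monotone.*

*Proof.* Fix $\alpha,n,\xi$ as in (3). By unimodality, $\psi$ is a sum of strings
$$e^\sigma+e^{\sigma-\alpha}+\dots+e^{\sigma-m\alpha},\qquad m=\langle\sigma,\alpha^\vee\rangle\ge0 .$$
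For one such string, let $c_j$ be the coefficient of $\eta$ at $\xi-p\sigma+jp\alpha$. The string contributes
$$\sum_{j=0}^m(c_j-c_{n+j})=\sum_{j=0}^{\min(m,n-1)}(c_j-c_{n+m-j})$$
to $(\eta\psi^F)_\xi-(\eta\psi^F)_{\xi+np\alpha}$. For $j$ in the second sum, $n'=n+m-2j$ is at least $1$, and
$$\langle\xi-p\sigma+jp\alpha,\alpha^\vee\rangle>-np-mp+2jp=-n'p .$$
So every term of the second sum is nonnegative by (3). ∎

## 3. Proof of Theorem D

**Lemma 3.1.** *Let $M$ be an $SL_2$-module with weights at most $2p-2$. Suppose that neither $M$ nor $M^*$ has a submodule $L(p-1+a)$ with $1\le a\le p-1$. Then $M$ is tilting.*

*Proof.* By linkage, we may assume that all composition factors of $M$ are among $L^\pm=L(p-1\pm a)$, for a single $a$ with $0\le a\le p-1$. If $a=0$, then $M$ is a sum of Steinberg modules.

Let $a\ge1$. The module $L^-$ is a simple Weyl module, hence tilting. The module $T=T(p-1+a)$ is uniserial with factors $L^-,L^+,L^-$, and its radical is the Weyl module $\Delta=\Delta(p-1+a)$.

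We have $\operatorname{Ext}^1(L^-,T)=\operatorname{Ext}^1(\Delta,T)=0$. The restriction $\operatorname{Hom}(\Delta,T)\to\operatorname{Hom}(L^-,T)$ is onto, so $\operatorname{Ext}^1(L^+,T)=0$ as well. Thus $T$ is injective in the category of modules with composition factors $L^\pm$. By self-duality it is also projective there.

We may assume that $M$ has no summand $T$. Its socle is a sum of copies of $L^-$, so $M$ embeds in some $T^{\oplus r}$. No component $M\to T$ is onto, since it would split. Hence $M\subset\Delta^{\oplus r}$, and $M/\operatorname{soc}M$ is a sum of copies of $L^+$. By the hypothesis on $M^*$, this quotient is zero. So $M$ is a sum of copies of $L^-$. ∎

**Proposition 3.2 (long roots).** *Let $\theta$ be the highest root. If $\nu\in X_1$ and $d=\langle\nu,\theta^\vee\rangle\le2p-2$, then $L(\nu)$ is tilting for the $SL_2$ of every long root. In simply laced types all roots count as long.*

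*Proof.* By conjugacy it suffices to treat $\theta$. Grade $L=L(\nu)$ and $\mathfrak g=\operatorname{Lie}G$ by the cocharacter $\theta^\vee$. The extreme degrees of $L$ are $\pm d$. Let $x_\beta$ be Chevalley root vectors, and put $f=x_{-\theta}$.

Since $\nu$ is restricted, $L$ is a simple $\mathfrak g$-module. Moreover, the vectors killed by $\mathfrak n^+=\bigoplus_{\beta>0}kx_\beta$ form the highest weight line $kv$ [J, II.3.10, II.3.15].

Put
$$K_a=\{y\in L_{p-1+a}: f^ay=0\},\qquad K=\bigoplus_{a\ge1}K_a .$$
We claim that $K=0$.

*Step 1: $K$ is stable under $\mathfrak n^+$.* Let $\beta>0$ and $j=\langle\beta,\theta^\vee\rangle\in\{0,1,2\}$. Since $\beta+\theta$ is not a root, $(\operatorname{ad}f)^{j+1}x_\beta=0$. For $y\in K_a$ we get
$$f^{a+j}x_\beta y=\sum_{i=0}^{j}\binom{a+j}{i}\big((\operatorname{ad}f)^ix_\beta\big)f^{a+j-i}y=0 .$$
Thus $x_\beta K_a\subset K_{a+j}$.

*Step 2: $v\notin K$.* Suppose $v\in K$. Then $d\ge p$ and $f^{d-p+1}v=0$. Let $r$ be minimal with $f^rv=0$. Then $1\le r\le d-p+1\le p-1$. Put $y=f^{r-1}v\ne0$.

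If $\beta$ is a root of degree $1$, then $\beta>0$, and
$$0=f^rx_\beta v=x_\beta f^rv+r[f,x_\beta]y=\pm r\,x_{\beta-\theta}\,y .$$
The structure constant is $\pm1$ because $\beta+\theta$ is not a root. Every root of degree $-1$ has the form $\beta-\theta$, and $\mathfrak g_{-2}=kf$. Since $r\ne0$ in $k$, it follows that $\mathfrak g_{<0}$ kills $y$.

By simplicity and the PBW theorem, $L=U(\mathfrak g_{\ge0})y$. So every degree of $L$ is at least $d-2(r-1)$. This exceeds $-d$ because $r-1<p\le d$, a contradiction.

A nonzero $\mathfrak n^+$-stable subspace of $L$ contains $v$. So the two steps give $K=0$.

For $1\le a\le p-1$, the highest weight vector of the $SL_2$-module
$$L(p-1+a)=L(a-1)\otimes L(1)^{(1)}$$
is killed by $f^a$. Hence $L$ has no such $SL_2$-submodule. The same argument applies to $L^*=L(-w_0\nu)$, and Lemma 3.1 finishes the proof. ∎

**Proposition 3.3 (short roots).** *Let $p$ be odd and let $\Phi$ have type $B$, $C$ or $F_4$. If $\nu\in X_1$ and $\|\nu\|\le2p-3$, then $L(\nu)$ is tilting for the $SL_2$ of every short root.*

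*Proof.* The double bond of the Dynkin diagram gives a subgroup $Sp_4\subset G$. It suffices to treat a short root of this subgroup. Its two positive long roots $\beta_1,\beta_2$ give a subgroup $SL_2\times SL_2$, and $\beta_1^\vee+\beta_2^\vee$ is a coroot.

The short root $SL_2$ is conjugate in $Sp_4$ to the diagonal of $SL_2\times SL_2$. Indeed, under either subgroup the natural module of $Sp_4$ is $L(1)\otimes E$, with $E$ trivial of dimension $2$. The symplectic form is the product of the alternating form on $L(1)$ and a nondegenerate symmetric form on $E$. As $p\ne2$, all such forms on $E$ are equivalent. So an isometry intertwines the two actions.

It remains to show that $M=L(\nu)$ is tilting for the diagonal. By Proposition 3.2 it is tilting for each factor of $SL_2\times SL_2$. Its composition factors $L(m_1)\boxtimes L(m_2)$ satisfy
$$m_1+m_2\le\|\nu\|\le2p-3 .$$
By linkage, $M=\bigoplus_{0\le a,b\le p-1}M_{a,b}$, where the factors of $M_{a,b}$ have $m_1=p-1\pm a$ and $m_2=p-1\pm b$.

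Suppose $a\le b$; the other case is symmetric. Then $m_2=p-1+b$ would force $m_1+m_2\ge2p-2$. So $m_2=p-1-b$ for every factor of $M_{a,b}$. Simple $SL_2$-modules have no self-extensions, so
$$M_{a,b}\cong N\boxtimes L(p-1-b)$$
for some $SL_2$-module $N$. Restricting to the first factor shows that $N$ is tilting. The restriction to the diagonal is $N\otimes L(p-1-b)$. This is a tensor product of tilting modules, hence tilting. ∎

*Proof of Theorem D.* If $\|\nu\|\le p-1$, Lemma 3.1 applies directly. This covers type $G_2$, and types $B,C,F$ with $p=2$. Propositions 3.2 and 3.3 cover the remaining cases.

For a root $\alpha$, the space $\bigoplus_jL(\nu)_{\xi+j\alpha}$ is a direct summand for the $SL_2$ of $\alpha$. It is therefore tilting, and its character is a sum of Weyl characters of $SL_2$. Hence $\operatorname{ch}L(\nu)$ is unimodal. ∎

## 4. A monotone family in every characteristic

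The comparison with quantum groups in this section follows the idea of [S2, Theorem 4.3.3]. We work with characters only, which lets us include all small primes.

**Proposition 4.1.** *For every $G$ and $p$ there are characters $\ell(\mu)$, $\mu\in X_1$, with the following properties.*

* **(L1)** *$\ell(\mu)$ is the character of a $G$-module, and equals $e^\mu$ plus terms of lower weight.*
* **(L2)** *Every Weyl character is a nonnegative integer combination of the products $\ell(\mu)\chi(\gamma)^F$, with $\mu\in X_1$ and $\gamma\in X^+$.*

*Proof.* Let $\zeta\in\mathbb C$ have order $p$ if $p$ is odd, and order $4$ if $p=2$. Normalize short roots by $(\alpha,\alpha)=2$, and let $l_\alpha$ be the order of $\zeta^{(\alpha,\alpha)}$.

Call $p$ *special* if $p=2$ in types $B,C,F$, or $p=3$ in type $G_2$. Then $l_\alpha=p$, except that $l_\alpha=1$ for long roots when $p$ is special.

The root system $\Phi^*=\{l_\alpha\alpha\}$ has weight lattice
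$$X^*=\{\xi\in X:\langle\xi,\alpha^\vee\rangle\in l_\alpha\mathbb Z\text{ for all simple }\alpha\}.$$
Let $\chi^*$ denote its Weyl characters. Let $L_\zeta(\sigma)$ be the simple $X$-graded module of highest weight $\sigma\in X^+$ for Lusztig's quantum group at $\zeta$. We use three known facts.

* **(Q1)** Each $\chi(\sigma)$ is a sum of characters $\operatorname{ch}L_\zeta(\sigma')$, because it is the character of a quantum Weyl module.
* **(Q2)** Each $\operatorname{ch}L_\zeta(\sigma)$ is the character of a $G$-module. Take the lattice over $\mathbb Z[\zeta]_{(1-\zeta)}$ generated by a highest weight vector and reduce it modulo $1-\zeta$. The parameter becomes $1$ in characteristic $p$, and the reduction is a $\operatorname{Dist}(G)$-module [L2].
* **(Q3)** If $0\le\langle\mu,\alpha^\vee\rangle<l_\alpha$ for all simple $\alpha$, and $\nu\in X^*\cap X^+$, then
$$\operatorname{ch}L_\zeta(\mu+\nu)=\operatorname{ch}L_\zeta(\mu)\,\chi^*(\nu).$$
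This is Lusztig's tensor product theorem [L1]. For $p=2$, and for $G_2$ with $p=3$, we use its extension to arbitrary roots of unity by Negron [N], together with [L3, 33.2].

If $p$ is not special, then $\chi^*(p\gamma)=\chi(\gamma)^F$, and we take $\ell(\mu)=\operatorname{ch}L_\zeta(\mu)$.

Suppose $p$ is special. Let $G^*$ be the simply connected group with root system $\Phi^*$. The exceptional isogeny $G\to G^*$ induces the inclusion $X^*\subset X$. So characters of $G^*$-modules are characters of $G$-modules.

The prime $p$ is also special for $G^*$, whose short roots are the long roots of $G$. Thus $\Phi^{**}=p\Phi$ and $X^{**}=pX$. Write $\mu\in X_1$ as $\mu_s+\mu_l$, supported on the fundamental weights of the short and the long simple roots respectively. Put
$$\ell(\mu)=\operatorname{ch}L_\zeta(\mu_s)\cdot\operatorname{ch}L^*_\zeta(\mu_l),$$
where $L^*_\zeta$ refers to the quantum group of $\Phi^*$.

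Property (L1) follows from (Q2) for $G$ and for $G^*$. Property (L2) follows by applying (Q1) and (Q3) first to $\Phi$ and then to $\Phi^*$. ∎

The elements $\ell(\mu)e^{p\gamma}$, with $\mu\in X_1$ and $\gamma\in X$, have distinct highest weights. So they are linearly independent. By (L2), their $\mathbb Z$-span contains every $\operatorname{ch}L(\kappa)e^{p\gamma}$, and hence the character of every $G_1T$-module. In particular it contains
$$e^\xi S=\operatorname{ch}\widehat Z_1((p-1)\rho+\xi).$$

Define $u(\mu)_\xi$ to be the coefficient of $\ell(\mu)e^0$ in $e^\xi S$. Translating by elements of $pX$ gives
$$e^\xi S=\sum_{\mu\in X_1}\sum_{\gamma\in X}u(\mu)_{\xi-p\gamma}\,\ell(\mu)e^{p\gamma}.\tag{4}$$
This sum is finite and $X/pX$ is finite. So $u(\mu)=\sum_\xi u(\mu)_\xi e^\xi$ lies in $\mathbb Z[X]$. It is $W$-invariant because $S$ and the $\ell(\mu)$ are.

**Lemma 4.2.** *Each $u(\mu)$ is monotone, and $u(\mu)_{\mu^\dagger}=1$. If $p$ is odd and not special, then $u(\mu)=t_\zeta(\mu^\dagger)$.*

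*Proof.* Take $\xi=\mu-(p-1)\rho$ in (4) and compare highest weights. This gives $u(\mu)_\xi=1$, and $w_0\xi=\mu^\dagger$.

Let $A(x)=\sum_{w\in W}\operatorname{sgn}(w)e^{wx}$. Antisymmetrize (4) with $\xi=x$, and divide by $A(\rho)^F=S\,A(\rho)$. We obtain
$$\chi(x-\rho)=\sum_{\mu\in X_1}\ \sum_{y\in\rho+X^+}\Big(\sum_{w\in W}\operatorname{sgn}(w)\,u(\mu)_{x-pwy}\Big)\,\ell(\mu)\chi(y-\rho)^F.\tag{5}$$
By (L2) and linear independence, the inner sums are nonnegative whenever $x\in\rho+X^+$.

We now use the limiting argument of [Y] and [S1]. Let $\alpha=\alpha_i$, $n$ and $\xi$ be as in (3). Put
$$y=n\omega_i+N(\rho-\omega_i),\qquad x=\xi+py .$$
For large $N$, both $x$ and $y$ lie in $\rho+X^+$. The stabilizer of $\rho-\omega_i$ is $\{1,s_\alpha\}$. For any other $w$, the weight $x-pwy=\xi+p(y-wy)$ lies outside the support of $u(\mu)$ once $N$ is large. The inner sum in (5) is then $u(\mu)_\xi-u(\mu)_{\xi+np\alpha}$. This proves (3).

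Finally, let $p$ be odd and not special. Then $T_\zeta((p-1)\rho+\mu^\dagger)$ is the injective hull of $L_\zeta(\mu)$. The coefficient of $\chi(\sigma)$ in its character is $[\nabla_\zeta(\sigma):L_\zeta(\mu)]$; see [APW], [A]. By (5) with $y=\rho$, this number is the coefficient of $e^{\sigma+\rho}$ in $u(\mu)A(p\rho)=u(\mu)S\,A(\rho)$. That is the coefficient of $\chi(\sigma)$ in $u(\mu)S$. ∎

By (L1) and Steinberg's tensor product theorem,
$$\ell(\mu)=\sum_{\kappa\in X_1,\ \nu\in X^+}m(\mu,\kappa,\nu)\,\operatorname{ch}L(\kappa)\operatorname{ch}L(\nu)^F$$
with integers $m(\mu,\kappa,\nu)\ge0$. Here $m(\mu,\mu,0)=1$, and $m(\mu,\kappa,\nu)\ne0$ implies $\kappa+p\nu\le\mu$.

Substitute this into (4) and take the coefficient of $\operatorname{ch}L(\lambda^\dagger)e^0$. By (1),
$$q(\lambda)_\xi=\sum_{\mu,\nu,\gamma}m(\mu,\lambda^\dagger,\nu)\,u(\mu)_{\xi-p\gamma}\dim L(\nu)_{-\gamma}.$$
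Equivalently,
$$q(\lambda)=\sum_{\mu,\nu}m(\mu,\lambda^\dagger,\nu)\;u(\mu)\operatorname{ch}L(-w_0\nu)^F.\tag{6}$$

Let $\mathcal C$ be the set of nonnegative integer combinations of the products $u(\mu)\operatorname{ch}L(\nu)^F$, with $\mu\in X_1$ and $\nu\in X^+$. By Lemmas 2.1 and 4.2, elements of $\mathcal C$ have nonnegative coefficients. The set $\mathcal C$ is closed under multiplication by $(\operatorname{ch}M)^F$ for any $G$-module $M$.

**Lemma 4.3.** *For $\lambda\in X_1$, the set $\mathcal C$ contains $q(\lambda)$, $q(\lambda)-u(\lambda^\dagger)$ and $t(\lambda)-q(\lambda)$. It also contains $\operatorname{ch}P/S$ for every $G_1$-projective $G$-module $P$.*

*Proof.* The first two claims follow from (6).

The module $P$ is injective over $G_1T$, so it is the injective hull of its $G_1T$-socle. Therefore
$$\operatorname{ch}P/S=\sum_{\kappa\in X_1}q(\kappa^\dagger)\,\operatorname{ch}\operatorname{Hom}_{G_1}(L(\kappa),P).$$
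Each Hom space is the Frobenius twist of a $G$-module, so every term lies in $\mathcal C$.

Take $P=T((p-1)\rho+\lambda)$. It has $\widehat Q_1(\lambda^\dagger)$ as a $G_1T$-summand, so the Hom space for $\kappa=\lambda^\dagger$ is nonzero. A composition factor $L(\nu)^{(1)}$ of that space satisfies $\lambda+p\nu\le\lambda$, which forces $\nu=0$. So this term is a positive multiple of $q(\lambda)$, and $t(\lambda)-q(\lambda)\in\mathcal C$. ∎

## 5. Proofs of the main results

**Proposition 5.1.** *Let $\eta\in\mathcal C$ have all its weights $\le_{\mathbb Q}\lambda$. Suppose every dominant $\nu$ with $p\nu\le_{\mathbb Q}\lambda$ is admissible. Then $\eta$ is monotone.*

*Proof.* Write $\eta$ as a sum of terms $u(\mu)\operatorname{ch}L(\nu)^F$. Each term has nonnegative coefficients and contains $e^{\mu^\dagger+p\nu}$. Since $\mu^\dagger$ is dominant,
$$p\nu\le_{\mathbb Q}\mu^\dagger+p\nu\le_{\mathbb Q}\lambda .$$
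So $\nu$ is admissible, and $\operatorname{ch}L(\nu)$ is unimodal by Theorem D. Each term is monotone by Lemmas 4.2 and 2.2. ∎

**Lemma 5.2.** *Assume (H). Then every dominant $\nu$ with $p\nu\le_{\mathbb Q}(p-1)\rho$ is admissible.*

*Proof.* The linear map $x\mapsto\sum_{\alpha>0}\langle x,\alpha^\vee\rangle\alpha$ commutes with $W$ and has trace $|\Phi|=h\cdot\operatorname{rank}\Phi$. So it is multiplication by $h$. For a fundamental weight $\omega_i$ this gives
$$h(\omega_i,\omega_i)=\sum_{\alpha>0}\langle\omega_i,\alpha^\vee\rangle(\alpha,\omega_i)\ge\sum_{\alpha>0}(\alpha,\omega_i)=2(\rho,\omega_i).$$
Fundamental weights have nonnegative inner products, so
$$\langle\nu,\alpha_i^\vee\rangle(\omega_i,\omega_i)\le(\nu,\omega_i)\le\frac{p-1}{p}(\rho,\omega_i)\le\frac{(p-1)h}{2p}(\omega_i,\omega_i).$$
Condition (H) implies $h\le2p+2$. Hence $\langle\nu,\alpha_i^\vee\rangle\le(p^2-1)/p<p$, and $\nu$ is restricted.

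Also $\|\nu\|\le(p-1)(h-1)/p$. Under (H), this is less than $2p-1$ in types $A,D,E$, less than $2p-2$ in types $B,C,F$, and less than $5\le p$ in type $G_2$. ∎

*Proof of Theorem B, except for sharpness.* The character $\eta=\operatorname{ch}P/S$ lies in $\mathcal C$, so its coefficients are nonnegative. If $\eta_\xi\ne0$, then $\xi+(p-1)\rho$ is a weight of $P$, and so $\xi\le_{\mathbb Q}(p-1)\rho$. Apply Proposition 5.1 and Lemma 5.2. For the statement on $L(\lambda)$, take $P=\mathrm{St}\otimes L(\lambda)$. ∎

*Proof of Corollary C.* By Lemma 4.3, $t(\lambda)-q(\lambda)$ and $q(\lambda)-u(\lambda^\dagger)$ lie in $\mathcal C$. Coefficientwise,
$$0\le u(\lambda^\dagger)\le q(\lambda)\le t(\lambda).$$
So the weights of both differences are $\le\lambda\le_{\mathbb Q}(p-1)\rho$. Apply Proposition 5.1 and Lemmas 5.2 and 4.2. ∎

*Proof of Theorem A.* (1) If $q(\lambda)_\mu>0$, then $t(\lambda)_\mu>0$, so $\mu\preceq\lambda$ by [S1, Theorem 1.3.1]. Conversely, if $\mu\preceq\lambda$, then Lemmas 4.3, 4.2 and 2.1 give
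$$q(\lambda)_\mu\ge u(\lambda^\dagger)_\mu\ge u(\lambda^\dagger)_\lambda=1 .$$

(2) If $\|\lambda\|<p^2$, then every dominant $\nu$ with $p\nu\le_{\mathbb Q}\lambda$ has $\|\nu\|\le p-1$. So Proposition 5.1 applies. Under (H) it applies by Lemma 5.2.

The only remaining cases are $(G_2,2)$, $(G_2,3)$, $(C_3,2)$ and $(B_3,2)$. By (6), Theorem D and Lemma 2.2, it suffices to show in these cases that $m(\mu,\kappa,\nu)\ne0$ implies $\|\nu\|\le p-1$.

Suppose instead that $\|\nu\|\ge p$. Then
$$\|\mu\|\ge\|\kappa\|+p\|\nu\|\ge p^2 .$$
Since $S$ is the character of a simple $G$-module, (L1) and (L2) force $\ell((p-1)\rho)=S$. Hence $\mu\ne(p-1)\rho$.

* **Type $G_2$.** The fundamental weights have norms $2$ and $3$. So $\|\mu\|\le5(p-1)-2$, which is less than $p^2$ for $p=2,3$.
* **Type $C_3$, $p=2$.** The norms are $1,2,2$. This forces $\kappa=0$ and $\mu=\omega_2+\omega_3=(2,2,1)$ in the usual coordinates. Then $\mu-2\nu$ has odd coordinate sum, so it is not in the root lattice.
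* **Type $B_3$, $p=2$.** The norms are $2,2,1$. This forces $\kappa=0$, $\|\nu\|=2$ and $\mu=\omega_1+\omega_2=(2,1,0)$. Here $\mu=\mu_l$, so the weights of $\ell(\mu)$ lie in $\mu+\mathbb Z\Phi^*$ and have odd coordinate sum. But $\|\nu\|=2$ gives $\nu\in\mathbb Z^3$, so $2\nu$ is not a weight of $\ell(\mu)$.

Each case is a contradiction. ∎

## 6. Sharpness

We finish the proof of Theorem B. Let $p$ be odd. In each case we give a $G$-module $M$ with weights $\le_{\mathbb Q}(p-1)\rho$ whose character violates (2). Then $P=\mathrm{St}\otimes M$ is the required module.

**Type $A$, with $h\ge2p+3$.** Take $M=L(p^2\omega_1)$. The coefficient of $\alpha_i$ is $(h-i)/h$ in $\omega_1$, and $i(h-i)/2$ in $\rho$. Since
$$(p-1)h\ge2p^2+p-3\ge2p^2,$$
we have $p^2\omega_1\le_{\mathbb Q}(p-1)\rho$. The weight $\mu=p^2\omega_1-p\alpha_1$ is dominant, and $\mu\preceq s_{\alpha_1,(p-1)p}\,\mu=p^2\omega_1$. But $M_\mu=0$, while $M_{p^2\omega_1}\ne0$.

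**Type $B_n$, with $n\ge p+1$.** Let $V$ be the natural module. It has a basis $z,x_{\pm1},\dots,x_{\pm n}$ of weights $0,\pm\varepsilon_1,\dots,\pm\varepsilon_n$. Let $N$ be the quotient of the symmetric power $\operatorname{Sym}^pV$ by the span of the $p$-th powers, and put $M=N^{(1)}$.

In type $B$, the order $\le_{\mathbb Q}$ compares partial sums of coordinates. For a weight of $M$, the first partial sum is at most $p(p-1)$, and the others are at most $p^2$. For $(p-1)\rho$, the first is $(p-1)(n-\tfrac12)\ge p(p-1)$, and the others are at least $(p-1)(2n-2)\ge p^2$. So $M$ satisfies the weight bound.

As $p$ is odd, every monomial of degree $p$ and weight $0$ is divisible by $z$. Every monomial of weight $\varepsilon_1$ is divisible by $x_1$. Hence these two weight spaces of $\operatorname{Sym}^pV$ both have dimension $\dim(\operatorname{Sym}^{p-1}V)_0$. Passing to $N$ removes $z^p$ from the first and nothing from the second. Thus
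$$\dim M_0=\dim M_{p\varepsilon_1}-1,$$
although $0\preceq s_{\varepsilon_1,p}(0)=p\varepsilon_1$. ∎

The composition factors of $N$ have restricted highest weights of norm at most $2p-2$, and $\operatorname{ch}N$ is not unimodal. So the bound $2p-3$ in Theorem D is also optimal for these groups.

These examples do not disprove Sobaje's conjecture. They show that a proof for smaller primes must use more about $\widehat Q_1(\lambda^\dagger)$ than its weight bound and the membership $q(\lambda)\in\mathcal C$.
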